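\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{op}{Open Problem}[section]
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title[A short proof of the Robin gap bound for single-well potentials]{A short proof of the gap bound for 1-D Robin Schr\"odinger operators with single-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ashbaugh and Kielty that, among single-well potentials with a centered transition point, constants minimize the spectral gap for every nonnegative Robin parameter. The proof applies Rayleigh's principle to a quotient of eigenfunctions, and covers the Dirichlet and Neumann cases at the same time. With one more lemma it also covers all negative Robin parameters, which proves the single-well part of a conjecture of the same authors.
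\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $V$ be a bounded real potential on an interval of length $L = 2\ell$, and let $\alpha \in (-\infty,\infty]$. We study the eigenvalues $\lambda_1 < \lambda_2 < \cdots$ of
\begin{equation}
\label{eq:Robin}
\begin{cases}
-u'' + Vu = \lambda u \quad \text{on } I = (-\ell,\ell),\\
u'(\pm \ell) = \mp \alpha u(\pm \ell),
\end{cases}
\end{equation}
where $\alpha = \infty$ stands for $u(\pm\ell) = 0$. The spectral gap is
\[\Lambda(V,\alpha) = \lambda_2(V,\alpha) - \lambda_1(V,\alpha).\]
Potentials that agree almost everywhere are identified.

\begin{defi}
We call $V$ \emph{single-well} with \emph{transition point} $\tau \in [-\ell,\ell]$ when it is nonincreasing on $[-\ell,\tau]$ and nondecreasing on $[\tau,\ell]$.
\end{defi}

Our purpose is to give a simple proof of the following result of Ashbaugh and Kielty \cite[Theorem 1.1]{AK}. The case $\alpha = \infty$ is due to Horv\'ath \cite{Horvath} and the case $\alpha = 0$ to Cheng et al.\ \cite{CKLL}.

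\begin{theorem}
\label{thm:Main}
Suppose $\alpha \in [0,\infty]$ and $V$ is single-well with transition point $0$. Then
\[\Lambda(V,\alpha) \geq \Lambda(0,\alpha),\]
and equality holds exactly when $V$ is constant. On the other hand, for every $\alpha \in (-\infty,\infty]$ and every $\tau \in [-\ell,\ell]\setminus\{0\}$, some single-well $V$ with transition point $\tau$ has $\Lambda(V,\alpha) < \Lambda(0,\alpha)$.
\end{theorem}

The idea is to find a piecewise constant $T$ and a solution of $-v'' = Tv$ that vanishes at the same point as the second eigenfunction $u_2$. If $u_1$ is the ground state, then $w = u_1v/u_2$ is positive, and the single-well hypothesis gives $-w'' \geq (T - \Lambda)w$. The potential has disappeared from this inequality. Testing it against the first two eigenfunctions of the zero potential proves the bound.

The sign of $\alpha$ enters only in one inequality about the zero potential (Lemma \ref{lem:Trig}). Proving that inequality for $\alpha < 0$ settles the single-well part of \cite[Conjecture 3.1]{AK}.

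\begin{theorem}
\label{thm:Neg}
The lower bound in Theorem \ref{thm:Main}, with its equality statement, also holds for every $\alpha < 0$.
\end{theorem}

\section{\textbf{Literature}}

Ashbaugh and Benguria \cite{AB} proved the sharp Dirichlet bound for symmetric single-well potentials, using trial functions and Wronskians. Lavine \cite{Lav} treated convex potentials by studying a minimizer of the gap, and Horv\'ath \cite{Horvath} adapted this method to single-well potentials without symmetry. Other transition points are considered in \cite{YY,EH}, and weighted problems in \cite{AEH}. Andrews, Clutterbuck, and Hauer \cite{ACH} obtained Robin bounds for symmetric single-well potentials and, when $\alpha \geq -1/L$, for convex ones.

The closest work is \cite{AK}, which follows Horv\'ath and has three stages. A minimizer is shown to exist by compactness. Perturbation arguments show that it is a step function. The roots of a transcendental equation are then differentiated with respect to the height of the step and estimated, with the help of Smits' monotonicity result for Robin gaps \cite{Smits}. The case $\alpha = \infty$ is quoted from \cite{Horvath}. Here the first two stages are replaced by Lemma \ref{lem:Quot} and a sign check, and the third by the concavity of a phase function. We use none of the results of these papers.

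Several ingredients are borrowed. Comparison with a step potential, and the function $f$ below, come from \cite{Horvath,AK}. Finding the sign of a Wronskian from a single sign change of its derivative is a familiar device; see \cite{AB,ACH}. Bounding a quadratic form by means of a positive supersolution goes back to Jacobi and Barta, and the phase in Lemma \ref{lem:Trig} is Pr\"ufer's. The off-center example is that of \cite{AK}. The nodal intervals of $u_2$ are also used, together with a concavity argument, by Chen and Hauer \cite{CH} for linear potentials and the Dirichlet $p$-Laplacian. To our knowledge, the comparison through $u_1v/u_2$ with matched zeros and Theorem \ref{thm:Neg} are new.

\section{\textbf{Open problems}}

Conjecture 3.1 of \cite{AK} has a second part, which we do not address.

\begin{op}
Show that $\Lambda(V,\alpha) \geq \Lambda(0,\alpha)$ when $V$ is convex and $\alpha < -1/L$.
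\end{op}

Lemma \ref{lem:Quot} holds for all bounded potentials, so it may be of use here with a different choice of $T$.

\section{\textbf{Preliminary lemmas}}

Throughout this section $\alpha \in (-\infty,\infty]$. Put
\[\E(\varphi) = \int_I (\varphi')^2\,dx + \alpha\big(\varphi(-\ell)^2 + \varphi(\ell)^2\big), \qquad \varphi \in \Q = H^1(I).\]
When $\alpha = \infty$ we drop the boundary term and take $\Q = H^1_0(I)$. We rely on two textbook facts about bounded potentials with Robin or Dirichlet conditions at each end of an interval (see \cite{Weid,Zettl}).

\smallskip
\noindent\emph{Sturm's oscillation theorem.} The $j$th eigenfunction has exactly $j-1$ interior zeros. If the right endpoint carries the Dirichlet condition, then the number of eigenvalues below $t$ equals the number of interior zeros of a nontrivial solution with $\lambda = t$ that satisfies the left boundary condition.

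\smallskip
\noindent\emph{Rayleigh's principle.} For $\varphi \in \Q$ we have $\E(\varphi) + \int_I V\varphi^2\,dx \geq \lambda_1\int_I \varphi^2\,dx$, with equality only for multiples of the ground state. The higher eigenvalues are given by the corresponding min-max formula.

\smallskip
Write $\mu_j = \lambda_j(0,\alpha)$, and let $\varphi_j$ be the $L^2$-normalized eigenfunctions for $V = 0$. They are even for odd $j$ and odd for even $j$. Let $y(s;t)$ solve $-y'' = ty$ with initial values $(y,y') = (1,\alpha)$ at $s = 0$, or $(0,1)$ if $\alpha = \infty$. Define
\[f(t) = \frac{y'(\ell;t)}{y(\ell;t)}.\]

\begin{lemma}
\label{lem:Free}
(i) The number of zeros of $y(\cdot\,;t)$ in $(0,\ell)$ is the number of $j$ with $\mu_{2j} < t$.

\noindent (ii) The zeros of $f$ are $\mu_1,\mu_3,\dots$ and its poles are $\mu_2,\mu_4,\dots$. It is strictly decreasing on each interval free of poles, and it maps $(-\infty,\mu_2)$ onto $\R$.
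\end{lemma}

\begin{proof}
By parity, $y'(\ell;t) = 0$ exactly when $t = \mu_{2j-1}$ for some $j$, and $y(\ell;t) = 0$ exactly when $t = \mu_{2j}$ for some $j$. So (i) is Sturm's theorem on $(0,\ell)$. Integrating $(y\,\partial_t y' - y'\,\partial_t y)' = -y^2$ gives $f'(t) = -y(\ell;t)^{-2}\int_0^\ell y^2\,ds < 0$. Finally, $f(t) \sim \sqrt{-t}$ as $t \to -\infty$, since $y$ is then a combination of $\cosh(s\sqrt{-t})$ and $\sinh(s\sqrt{-t})$.
\end{proof}

For a bounded $V$, let $u_1,u_2$ be the first two eigenfunctions of \eqref{eq:Robin}, and let $x_0$ be the zero of $u_2$ in $I$. Choose signs so that $u_1 > 0$ on $I$ and $u_2 > 0$ on $(-\ell,x_0)$.

\begin{lemma}
\label{lem:Quot}
Let $T$ be bounded, and let $v \in W^{2,\infty}(I)$ solve $-v'' = Tv$ with the boundary conditions in \eqref{eq:Robin}. Suppose that $v$ has the same sign as $u_2$ at every point of $I$, and that $W = u_2'v - u_2v'$ satisfies $u_2W \geq 0$. Then
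\begin{equation}
\label{eq:Key}
\Lambda(V,\alpha)\int_I \varphi^2\,dx \geq \int_I T\varphi^2\,dx - \E(\varphi), \qquad \text{for all } \varphi \in \Q.
\end{equation}
If equality holds for some $\varphi \not\equiv 0$, then $\varphi$ has no zero in $I$ and $V + T$ is constant.
\end{lemma}

\begin{proof}
Write $\Lambda = \Lambda(V,\alpha)$, $q = V + T - \lambda_2$, and $K = u_1'u_2 - u_1u_2'$. Both $K$ and $W$ vanish at $\pm\ell$, and
\begin{equation}
\label{eq:Wronsk}
K' = \Lambda u_1u_2, \qquad W' = q\,u_2v.
\end{equation}
Thus $K$ rises on $(-\ell,x_0)$ and falls on $(x_0,\ell)$, so $K > 0$ on $I$.

Let $\sigma = v/u_2$. Away from the zeros of $u_2$,
\[\sigma' = -\frac{W}{u_2^2}, \qquad \sigma'' = -q\sigma + \frac{2u_2'W}{u_2^3}.\]
The zeros of $u_2$ in $[-\ell,\ell]$ are $x_0$ and, when $\alpha = \infty$, the endpoints. At each such point $p$, both $u_2$ and $v$ have a simple zero, so $W(p) = 0$ and \eqref{eq:Wronsk} gives $W = O(|x-p|^3)$. Hence $W/u_2^3$ is bounded, and $\sigma$ extends to a positive function on $[-\ell,\ell]$ with $\sigma \in W^{2,\infty}(I)$ and $\sigma'(\pm\ell) = 0$.

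It follows that $w = \sigma u_1$ is positive on $I$ and satisfies the boundary conditions. Moreover,
\[w'' = \sigma''u_1 + 2\sigma'u_1' + (V - \lambda_1)w = (\Lambda - T - R)\,w, \qquad \text{where } R = \frac{2}{\sigma}\cdot\frac{K}{u_1}\cdot\frac{W}{u_2^3} \geq 0.\]
The function $R$ is bounded, because $K$ is Lipschitz and vanishes at $\pm\ell$, where $u_1$ has at worst simple zeros. So $w$ is the ground state for the potential $\Lambda - T - R$, with eigenvalue $0$. Rayleigh's principle gives
\[\E(\varphi) + \int_I (\Lambda - T)\varphi^2\,dx \geq \int_I R\varphi^2\,dx \geq 0,\]
which is \eqref{eq:Key}. In the case of equality $\varphi$ is a multiple of $w$, and so $R = 0$. Then $W = 0$, and $q = 0$ by \eqref{eq:Wronsk}.
\end{proof}

\section{\textbf{Nonnegative Robin parameters}}

We need one inequality for the zero potential.

\begin{lemma}
\label{lem:Trig}
If $\alpha \in [0,\infty]$ and $0 < r < \mu_2 - \mu_1$, then $f(\mu_2 + r) > -f(\mu_2 - r)$.
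\end{lemma}

\begin{proof}
Here $\mu_1 \geq 0$, so only $t > 0$ matters. For such $t$,
\[f(t) = \sqrt{t}\,\cot\Theta(t), \qquad \Theta(t) = \ell\sqrt{t} + \arctan(\sqrt{t}/\alpha),\]
where the last term means $\pi/2$ if $\alpha = 0$ and $0$ if $\alpha = \infty$. The phase $\Theta$ is positive, strictly increasing, and concave, and $\Theta(\mu_2) = \pi$. Put $a = \Theta(\mu_2 + r) - \pi$ and $b = \pi - \Theta(\mu_2 - r)$. Concavity gives $0 < a \leq b$, and $b < \pi/2$ because $f(\mu_2 - r) < 0$. Therefore
\[f(\mu_2 + r) = \sqrt{\mu_2 + r}\,\cot a > \sqrt{\mu_2 - r}\,\cot b = -f(\mu_2 - r). \qedhere\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:Main}}
After reflecting $V$ if necessary, we may assume $x_0 \geq 0$. We will apply Lemma \ref{lem:Quot} with $T$ equal to a constant $t_+$ on $(0,\ell)$ and a constant $t_-$ on $(-\ell,0)$. As before, $q = V + T - \lambda_2$ and $W' = q\,u_2v$.

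\medskip
\noindent\textbf{Step 1: The right half.} Let $t_+$ be the lowest eigenvalue of $-d^2/dx^2$ on $(x_0,\ell)$, with the Dirichlet condition at $x_0$ and the given condition at $\ell$. Set
\[v(x) = -y(\ell - x;t_+), \qquad 0 \leq x \leq \ell,\]
so that $v(x_0) = 0$ and $v < 0$ on $(x_0,\ell)$. By Lemma \ref{lem:Free}, the number $r = t_+ - \mu_2$ is zero if $x_0 = 0$ and positive if $x_0 > 0$.

Since $W(x_0) = W(\ell) = 0$, we have $\int_{x_0}^{\ell} q\,u_2v\,dx = 0$. As $q$ is nondecreasing on $(0,\ell)$, this forces $q \leq 0$ on $(0,x_0)$. On $[x_0,\ell]$ the function $W$ is first nonincreasing and then nondecreasing, so $W \leq 0$ there.

Next, $v > 0$ on $[0,x_0)$. Otherwise, let $c$ be the largest zero of $v$ in that interval. Then $W(c) = -u_2(c)v'(c) < 0$, which is impossible because $W' \leq 0$ on $(c,x_0)$ and $W(x_0) = 0$. Hence $W' \leq 0$ on all of $(0,x_0)$, and $W \geq 0$ on $[0,x_0]$.

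\medskip
\noindent\textbf{Step 2: The left half.} If $x_0 = 0$, take $t_- = \mu_2$ and extend $v$ as an odd function. If $x_0 > 0$, then $v(0) > 0$, and Lemma \ref{lem:Free} provides $t_- < \mu_2$ with
\begin{equation}
\label{eq:Match}
f(t_-) = \frac{v'(0)}{v(0)} = -f(t_+).
\end{equation}
We then extend $v$ by $v(x) = v(0)\,y(\ell + x;t_-)/y(\ell;t_-)$. In both cases $v$ is $C^1$, solves $-v'' = Tv$, satisfies the boundary conditions, and is positive on $(-\ell,0)$.

Since $q$ is nonincreasing on $(-\ell,0)$, the function $W$ is first nondecreasing and then nonincreasing there. We know that $W(-\ell) = 0$ and $W(0) \geq 0$, so $W \geq 0$ on $[-\ell,0]$. Thus $u_2W \geq 0$ on $I$, and Lemma \ref{lem:Quot} applies.

\medskip
\noindent\textbf{Step 3: Two trial functions.} Taking $\varphi = \varphi_1$, which is even, and then $\varphi = \varphi_2\mathbf{1}_{(0,\ell)}$ in \eqref{eq:Key} gives
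\begin{equation}
\label{eq:Two}
\Lambda(V,\alpha) \geq \frac{t_- + t_+}{2} - \mu_1 \qquad \text{and} \qquad \Lambda(V,\alpha) > t_+ - \mu_2 = r.
\end{equation}
The second inequality is strict because its trial function has zeros in $I$.

If $r \geq \mu_2 - \mu_1$, the second inequality gives $\Lambda(V,\alpha) > \mu_2 - \mu_1$.

If $0 < r < \mu_2 - \mu_1$, then \eqref{eq:Match} and Lemma \ref{lem:Trig} give $f(t_-) < f(\mu_2 - r)$, and so $t_- > \mu_2 - r$. Hence $t_- + t_+ > 2\mu_2$, and the first inequality gives $\Lambda(V,\alpha) > \mu_2 - \mu_1$.

If $r = 0$, then $T \equiv \mu_2$ and the first inequality reads $\Lambda(V,\alpha) \geq \mu_2 - \mu_1$. By Lemma \ref{lem:Quot}, equality forces $V$ to be constant. Conversely, a constant potential has gap $\mu_2 - \mu_1 = \Lambda(0,\alpha)$.

\medskip
\noindent\textbf{Step 4: Off-center transition points.} Now let $\alpha \in (-\infty,\infty]$. By reflection it is enough to consider $\tau < 0$. Since $\varphi_2(0) = 0 \neq \varphi_1(0)$, there is $\delta \in (0,|\tau|)$ with $\varphi_2^2 < \varphi_1^2$ on $(-\delta,0)$. For $\varepsilon > 0$, the potential $V = \varepsilon\mathbf{1}_{(-\delta,\ell]}$ is single-well with transition point $\tau$.

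Normalize $u_j$ to have the same initial values as $\varphi_j$ at $-\ell$. Min-max gives $|\lambda_j - \mu_j| \leq \varepsilon$, so $u_j \to \varphi_j$ uniformly as $\varepsilon \to 0$. Green's identity gives $(\lambda_j - \mu_j)\int_I u_j\varphi_j\,dx = \varepsilon\int_{-\delta}^{\ell} u_j\varphi_j\,dx$. As each $\varphi_j^2$ has integral $1/2$ over $(0,\ell)$,
\[\lim_{\varepsilon \to 0}\frac{\Lambda(V,\alpha) - \Lambda(0,\alpha)}{\varepsilon} = \int_{-\delta}^{\ell}(\varphi_2^2 - \varphi_1^2)\,dx = \int_{-\delta}^{0}(\varphi_2^2 - \varphi_1^2)\,dx < 0. \qed\]

\section{\textbf{Negative Robin parameters --- proof of Theorem \ref{thm:Neg}}}

Steps 1--3 used the sign of $\alpha$ only through Lemma \ref{lem:Trig}. Theorem \ref{thm:Neg} therefore follows from the next lemma.

\begin{lemma}
\label{lem:TrigNeg}
If $\alpha < 0$ and $0 < r < \mu_2 - \mu_1$, then $f(\mu_2 + r) > -f(\mu_2 - r)$.
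\end{lemma}

\begin{proof}
Let $r_* = \min\{\mu_2 - \mu_1,\,\mu_3 - \mu_2\}$, and suppose first that $0 < r \leq r_*$. Put
\[y_\pm = y(\cdot\,;\mu_2 \pm r), \qquad P = y_+y_-, \qquad J = y_+y_-' - y_+'y_-.\]
By Lemma \ref{lem:Free}, $P$ changes sign exactly once on $[0,\ell]$, from positive to negative, with $P(\ell) < 0$. Also $f(\mu_2 - r) \leq 0 \leq f(\mu_2 + r)$. We have
\[J(0) = 0, \qquad J' = 2rP, \qquad J(\ell) = P(\ell)\big(f(\mu_2 - r) - f(\mu_2 + r)\big) \geq 0,\]
and so $J > 0$ on $(0,\ell)$. The function $g = P'$ satisfies $g' = 2y_+'y_-' - 2\mu_2P$. Hence
\[g'' + 4\mu_2\,g = -2rJ, \qquad g(0) = 2\alpha, \qquad g'(0) = 2\alpha^2 - 2\mu_2.\]

Let $y_0 = y(\cdot\,;\mu_2)$ and $h = 2y_0y_0'$. The same calculation with $r = 0$ shows that $h'' + 4\mu_2h = 0$ and that $h$ has the same initial values as $g$. Since $y_0 > 0$ on $[0,\ell)$, the second derivative $y_0'' = -\mu_2y_0$ does not change sign. So $y_0'$ is monotone, and it is negative at both ends because $\alpha < 0$ and $y_0(\ell) = 0$. Thus $h < 0$ on $[0,\ell)$, while $h(\ell) = 0$ and $h'(\ell) = 2y_0'(\ell)^2 > 0$. Integrating $(gh' - g'h)' = 2rJh$ gives
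\[g(\ell)h'(\ell) = 2r\int_0^\ell Jh\,ds < 0.\]
Consequently
\[f(\mu_2 + r) + f(\mu_2 - r) = \frac{g(\ell)}{P(\ell)} > 0, \qquad \text{for } 0 < r \leq r_*.\]
At $r = r_*$ this yields $f(\mu_2 + r_*) > 0$, so $\mu_2 + r_* \neq \mu_3$. Therefore $r_* = \mu_2 - \mu_1$, and the inequality holds on the whole range claimed.
\end{proof}

\end{document}
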